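# Explosive synchronization of coupled topological signals beyond the annealed approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phases on the nodes and links of a simplicial complex synchronize explosively when each signal sets the coupling strength of the other. Annealed theory has predicted that the resulting hysteresis loop closes in the large network limit if the second moment of the degree distribution diverges. Here we show that this criterion is incorrect and that the relevant property is uniform integrability of the degrees. On every sequence of connected networks with this property, including scale-free networks with any exponent $\gamma>2$, we prove without approximation that steady synchronization can only appear discontinuously. No steady branch meets the incoherent state at finite coupling. Star networks show that a bounded mean degree is not enough. Within the annealed theory we prove that the loop closes if and only if a finite fraction of the links condenses on hubs, and we obtain the threshold and the scale-free exponents.

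## I. INTRODUCTION

Simplicial complexes can carry dynamical variables on links and triangles as well as on nodes. These topological signals synchronize according to a higher-order Kuramoto model [1]. Ghorbanchian, Restrepo, Torres and Bianconi [2] coupled node and link signals through their order parameters. They observed an explosive transition and explained it on fully connected and on annealed networks. They also asked whether the hysteresis loop closes for large networks, that is, whether the unstable steady branch reaches the incoherent state at a finite coupling. They concluded that it stays open when $\langle k^2\rangle$ is finite and closes on scale-free networks.

This theory has since been reviewed [3] and extended to Dirac coupling [4,5] and to multilayer complexes [6], again for fully connected or annealed networks. Exact results on general complexes concern phase-locked states [7,8]. Open loops are also known in other all-to-all models [9,10]. To our knowledge, neither the discontinuity nor the closure criterion of Ref. [2] has been established on a fixed sparse network.

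In this work we treat the original equations on arbitrary sparse networks, allowing degree correlations and clustering. We prove the discontinuity and show that the loop stays open for every $\gamma>2$. We then return to the annealed equations and derive the criterion that replaces the second moment.

## II. RESULTS

### A. Higher-order Kuramoto model of coupled node and link signals

Consider a simplicial complex whose skeleton is a connected network with $N\ge3$ nodes and degrees $k_i$. Brackets denote averages over nodes. Nodes carry phases $\theta_i$ and links carry phases $\phi_e$. Their frequencies $\omega_i\sim\mathcal N(\Omega_0,1)$ and $\tilde\omega_e\sim\mathcal N(\Omega_1,1)$ are independent. With $\mathbf B$ the node-link incidence matrix, put $\boldsymbol\psi=\mathbf B\boldsymbol\phi$ and $\hat{\boldsymbol\omega}=\mathbf B\tilde{\boldsymbol\omega}$. The models of Ref. [2] give

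$$\dot\theta_i=\omega_i+K_0\sum_{j\sim i}\sin(\theta_j-\theta_i),\qquad 
\dot\psi_i=\hat\omega_i+K_1\sum_{j\sim i}(\sin\psi_j-\sin\psi_i).\tag{1}$$

The order parameters are $Z_0=\langle e^{\mathrm i\theta}\rangle$, $Z_1=\langle e^{\mathrm i\psi}\rangle$ and $R_d=|Z_d|$ for $d=0,1$. (Our $R_1$ is $R_1^{\rm down}$ of Ref. [2].) Model NL has

$$K_0=\sigma R_1,\qquad K_1=\sigma R_0 .\tag{2}$$

In Model NLT, $K_1$ is further multiplied by the triangle order parameter. About that model we use only $0\le K_1\le\sigma R_0$.

For a sequence of networks define

$$Q(L)=\sup_N\langle k\,\mathbf 1_{k>L}\rangle,\qquad \bar k=Q(0).$$

The degrees are *uniformly integrable* if

$$Q(L)\to0\quad\text{as }L\to\infty.\tag{U}$$

This holds whenever $\langle k^{1+\delta}\rangle$ is bounded for some $\delta>0$. It therefore covers power laws with $\gamma>2$ and any cutoff.

### B. Discontinuity of the transition on arbitrary sparse networks

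A *state* at coupling $\sigma$ is a sequence of solutions, for infinitely many sizes $N$, on time intervals $[0,T_N]$ with $T_N\to\infty$. The initial conditions are arbitrary and may depend on the frequencies. An overline denotes the time average, and $\|f\|=(\overline{|f|^2})^{1/2}$. Passing to a subsequence, we assume that the limits

$$r_d=\lim_N\|Z_d\|,\qquad \ell_d=\lim_N\sup_{\lambda\in\mathbb R}\big|\overline{Z_de^{-\mathrm i\lambda t}}\big|$$

exist. Thus $r_d$ is the root mean square order parameter and $\ell_d$ is the amplitude of its strongest spectral line.

The state is *$p$-regular*, with $0<p\le1$, if $\ell_d\ge p\,r_d$ for both signals. Steady states, in which each $Z_d$ is constant or rotates uniformly up to vanishing fluctuations, have $p=1$. Rhythmic states with at most $M$ spectral lines have $p=M^{-1/2}$.

**Theorem 1.** *Assume (U). There are a constant $C$ and a bounded, continuous, nondecreasing function $\eta$ with $\eta(0)=0$, both determined by $Q$, with the following property. Almost surely, every state of Model NL or NLT, at every $\sigma>0$, satisfies*

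$$\ell_1\le C\sigma r_0,\qquad \ell_0\le\sigma r_1\,\eta(\sigma r_1).\tag{3}$$

*Consequently, a $p$-regular state has either $r_0=r_1=0$ or*

$$\eta(\sigma r_1)\ge\frac{p^2}{C\sigma^2},\qquad r_0\ge\frac{p\,r_1}{C\sigma}.\tag{4}$$

Equation (3) is proved in Methods. Substituting $\ell_d\ge p\,r_d$ shows that $r_0$ and $r_1$ vanish together. If they do not vanish, multiplying the two inequalities gives Eq. (4).

Since $\eta$ is bounded, there is no coherent $p$-regular state at small $\sigma$. Since $\eta(0)=0$, on any bounded range of $\sigma$ all such states lie at a positive distance from zero. The two signals can therefore only synchronize together and by a jump. No branch of these states, stable or unstable, reaches incoherence at finite coupling.

Condition (U) cannot be weakened to a bounded mean degree. Let $g$ be the standard normal density and put

$$\Phi(H)=H\int_{-1}^1g(Hu)\sqrt{1-u^2}\,du,\qquad\chi=\sqrt{\pi/8}.$$

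The function $\Phi$ increases from $0$ to $1$, while $\Phi(H)/H$ decreases strictly from $\chi$ to $0$.

**Proposition 2.** *Consider Model NL on star networks with $\Omega_0=\Omega_1=0$. For each $\sigma>1/\chi$ there is almost surely a steady state with $r_0=r_1=R$, where $R$ is the positive root of $R=\Phi(\sigma R)$. This root tends to zero as $\sigma\downarrow1/\chi$.*

### C. Absence of the forward transition

The next result concerns the evolution of incoherent initial conditions and makes no regularity assumption. The initial phases $\theta_i(0)$ and $\phi_e(0)$ are independent of each other and of the frequencies.

**Theorem 3.**

*(a) Let $\langle k^{1+\delta}\rangle$ be bounded, with $0<\delta\le1$, and let $0<\beta<\delta/(4+4\delta)$. Start Model NL or NLT from uniform phases, with any schedule $\sigma(t)\ge0$. With probability tending to one,*

$$R_0(t)\le2N^{-1/2}\ln N,\qquad R_1(t)\le CN^{\beta-1/2}\ln N$$

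*for all $t\le N$ such that $\int_0^t\sigma\le N^\beta$.*

*(b) Let all degrees be at most $k_{\max}$. Start Model NL from phases whose densities are within a factor $1\pm\epsilon$ of uniform. For every $\sigma$ there are $\epsilon_0>0$ and $C$, depending only on $\sigma$ and $k_{\max}$, such that for $\epsilon\le\epsilon_0$ and every $T$,*

$$\limsup_N\ \mathbb E\Big[R_0(T)+R_1(T)+\int_0^T(R_0+R_1)\,dt\Big]\le C\epsilon .$$

By part (a), the forward threshold measured in a sweep of fixed duration diverges at least as a power of $N$. For $2<\gamma\le3$, any exponent below $(\gamma-2)/(4\gamma-4)$ is admissible. Part (b) is nonlinear stability of incoherence, uniformly in time. Such damping is known for all-to-all coupling [11,12], and here it holds on a fixed sparse network.

## III. DISCUSSION

### A. Annealed dynamics

The disagreement with Ref. [2] is not caused by the annealed approximation, as we now show. We take Model NL with $\Omega_0=\Omega_1=0$. In the annealed continuity equations of Ref. [2], each degree $k$ has a population of oscillators moving by

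$$\dot\theta=\omega+kK_0\,\mathrm{Im}(\hat Z_0e^{-\mathrm i\theta}),\qquad \dot\psi=\hat\omega+kK_1(\mathrm{Im}\,\hat Z_1-\sin\psi).\tag{5}$$

Here $\omega\sim\mathcal N(0,1)$, $\hat\omega\sim\mathcal N(0,k)$, and $\hat Z_d$ is the degree-weighted order parameter. With $\hat R_0=|\hat Z_0|$ and $H=\sigma R_1\hat R_0$, the steady-state equations of Ref. [2] read

$$R_0=\langle\Phi(kH)\rangle,\qquad \hat R_0=\frac{\langle k\Phi(kH)\rangle}{\langle k\rangle},\qquad R_1=\langle\Phi(\sqrt k\,\sigma R_0)\rangle.\tag{6}$$

### B. Solution of the annealed steady-state equations

Suppose that the degree distributions $P_N$ converge to a distribution $P$ and that $\langle k\rangle\to\mu<\infty$. Put $\mu_s=\sum_kk^sP(k)$. Then

$$q=1-\mu_1/\mu$$

is the fraction of link ends condensed on nodes of diverging degree. Condition (U) is equivalent to $q=0$.

**Theorem 4.** *In the limit $N\to\infty$, the coherent solutions of Eq. (6) form a single curve parametrized by $H>0$. The curve meets the incoherent state at finite coupling if and only if $q>0$. It then does so at*

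$$\sigma_f=\Big(\frac{8}{\pi\,q\,\mu_1\,\mu_{1/2}}\Big)^{1/2}.\tag{7}$$

*If $q=0$ and $P(k)\sim ck^{-\gamma}$ with $2<\gamma<3$, its lower end extends to $\sigma=\infty$, with*

$$R_0\propto\sigma^{-2/(\gamma-2)},\qquad R_1\propto\sigma^{-(4-\gamma)/(\gamma-2)}.\tag{8}$$

*Proof.* At fixed $H>0$, the limit of Eq. (6) is

$$R_0=\sum_kP(k)\Phi(kH),\qquad \hat R_0=q+\mu^{-1}\sum_kkP(k)\Phi(kH).$$

The relation $H=\sigma R_1\hat R_0$ becomes

$$K_1\sum_kP(k)\Phi(\sqrt kK_1)=HR_0/\hat R_0 .$$

The left side increases from $0$ to $\infty$ with $K_1$. So $K_1$ and $\sigma=K_1/R_0$ are continuous functions of $H$.

Because $\Phi$ is increasing, $\hat R_0\ge R_0$. Hence $K_1\to0$ as $H\to0$. Dominated convergence then gives $R_0\sim\chi\mu_1H$ and $R_1\sim\chi\mu_{1/2}\sigma R_0$. Inserting these in $H=\sigma R_1\hat R_0$, we obtain

$$\sigma^2\hat R_0\to\frac1{\chi^2\mu_1\mu_{1/2}}\qquad(H\to0).\tag{9}$$

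Since $\hat R_0\to q$, this proves the criterion and Eq. (7). For the power law, a Riemann sum gives

$$\hat R_0\sim\frac c\mu\,H^{\gamma-2}\int_0^\infty u^{1-\gamma}\Phi(u)\,du ,$$

as in the standard annealed Kuramoto model [13]. Together with Eq. (9), this gives Eq. (8). ∎

### C. Hysteresis on homogeneous and scale-free networks

Reference [2] expands Eq. (6) to first order and finds $R_0\propto\sigma^{-2}$ and $R_1\propto\sigma^{-1}$. The coefficients vanish when $\langle k^2\rangle$ diverges, and this is interpreted there as closure of the loop. Equation (8) shows that it signals a faster power law instead. For the value $\gamma=2.5$ simulated in Ref. [2], the branch decays as $R_0\propto\sigma^{-4}$ and never reaches zero.

The reason is that hubs order the nodes at any fixed $K_0>0$, but only to the level $R_0\propto K_0^{1/(3-\gamma)}$. This is much smaller than $K_0$, while the response of the links is only linear. The feedback is thus too weak to destabilize incoherence. The following theorem confirms this for the full time-dependent annealed dynamics.

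**Theorem 5.** *Assume (U) and consider Eq. (5). Let the initial phase densities, conditional on degree and frequency, be smooth with bounded derivatives and within a factor $1\pm\epsilon$ of uniform. For every $\sigma$ there are $\epsilon_0>0$ and $C$, independent of $N$, such that $\epsilon\le\epsilon_0$ implies*

$$\sup_{t\ge0}R_d(t)\le C\epsilon,\qquad R_d(t)\to0\quad(t\to\infty).$$

*If $P_N(k)\le c\,k^{-\gamma}$ with $2<\gamma<3$, one can take $\epsilon_0=c'\sigma^{-2/(\gamma-2)}$ for $\sigma\ge1$.*

This bound on the basin of incoherence has the same exponent as $R_0$ in Eq. (8).

## IV. CONCLUSIONS

On every sequence of connected networks with uniformly integrable degrees, steady or rhythmic synchronization of the coupled signals can only set in discontinuously, and the hysteresis loop does not close. Closure at bounded mean degree requires condensation of links on hubs. In the annealed theory this condition is also sufficient.

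Three questions remain open. Theorem 1 excludes states of small amplitude but does not construct the synchronized branch on a general sparse network. It does not exclude order parameters with a purely continuous spectrum. Finally, on fixed scale-free networks we control the incoherent dynamics for polynomially long times, whereas for bounded degrees and annealed networks we control it for all times.

## METHODS

### A. Statistics of the frequencies

Both equations in (1) have the form

$$\dot x_i=\nu_i+K(t)F_i,\qquad F_i=\sum_{j\sim i}h(x_i,x_j),\qquad|F_i|\le2k_i .$$

Each $\nu_i$ is Gaussian with variance $1$ or $k_i$, so its density is bounded by $1$ and is 1-Lipschitz. Two distinct frequencies have correlation $0$ or $-(k_ik_j)^{-1/2}$. This is at most $2^{-1/2}$ in modulus, because the network is connected and $N\ge3$. Their joint density is therefore at most $3g_i(\nu_i)g_j(\nu_j)$, where $g_i\le1$ is the Gaussian density with the mean of $\nu_i$ and twice its variance.

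We use the bounded differences inequality [14]. If changing the $l$-th of several independent variables changes a real function $f$ by at most $c_l$, then $\mathbb P(|f-\mathbb Ef|>s)\le2\exp(-2s^2/\sum c_l^2)$.

**Lemma 6.** *Almost surely the following holds for every integer $L$. For each $j$ with $k_j\le L$, let $G_j$ be a function of $\nu_j$ and of the $\nu_i$ with $i\sim j$ and $k_i\le L$. Let it depend on $j$ only through the degrees of these nodes. Then $N^{-1}\sum_j(G_j-\mathbb EG_j)\to0$, uniformly over functions with a given bound and a given Hölder-$\frac12$ constant.*

*Proof.* Each $\omega_i$ or $\tilde\omega_e$ affects at most $2(L+1)$ terms. For fixed functions, the claim follows from bounded differences and the Borel–Cantelli lemma. There are finitely many lists of degrees, and the frequencies involved have bounded means and variances. On a large compact set, the Arzelà–Ascoli theorem reduces the family to a finite net. The fraction of terms with an argument outside that set is asymptotically as small as we wish, by the case of fixed functions. ∎

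By this uniformity, the functions may depend on the solution. They are held fixed when expectations are taken.

### B. Proof of Theorem 1

We start from time-averaged equations, as in Ref. [15], but impose no closure. The gain from averaging over frequencies is in the spirit of velocity averaging lemmas [16].

Fix $\kappa,\alpha\in(0,1]$ and suppose that $\|K\|\le\kappa$. All estimates are uniform in $\lambda$, and $C$ depends only on $\bar k$. Put

$$z_i=e^{\mathrm ix_i},\quad w_i=\nu_i-\lambda,\quad J=Ke^{-\mathrm i\lambda t},\quad a_i=\alpha\kappa k_i,\quad\Lambda_a(w)=\frac{w}{w^2+a^2}.$$

Direct integration gives, for $a\le a'$,

$$\int\Lambda_a^2=\frac\pi{2a},\quad \|\Lambda_a\|_{L^{3/2}}=Ca^{-1/3},\quad\int|\Lambda_a-\Lambda_{a'}|=2\ln\frac{a'}a,$$

and $\int|\Lambda_a(\nu-\lambda)|g_i(\nu)\,d\nu\le C\ln(2+1/a)$. Moreover $|\mathbb E\Lambda_a(w_i)|\le C$, because $\Lambda_a$ is odd, $|\Lambda_a(w)|\le1/|w|$, and the density is Lipschitz.

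**Step 1: decomposition.** Averaging the derivative of $z_ie^{-\mathrm i\lambda t}$ gives

$$w_i\,\overline{z_ie^{-\mathrm i\lambda t}}=-\overline{Jz_iF_i}+O(1/T).$$

For nodes, $2\mathrm i\,z_ih=z_j-z_i^2z_j^{-1}$. For links, $2\mathrm i\,z_ih=z_iz_j-z_iz_j^{-1}-z_i^2+1$. Using $1=a_i^2/(w_i^2+a_i^2)+w_i\Lambda_{a_i}(w_i)$, we find

$$\big|\overline{Ze^{-\mathrm i\lambda t}}\big|\le\Big\langle\frac{a_i^2}{w_i^2+a_i^2}\Big\rangle+\sum_{(m,n)}|S_{mn}|+o(1),\tag{10}$$

$$S_{mn}=\frac1N\sum_j\sum_{i\sim j}\Lambda_{a_i}(w_i)\,\overline{Jz_i^mz_j^n}.$$

The sum runs over $(0,1),(2,-1)$ for nodes and over $(1,\pm1),(2,0),(0,0)$ for links.

Discarding all terms that involve a node of degree above $L$ costs at most $CQ(L)/\alpha$. We bound the remaining terms by functions covered by Lemma 6 and estimate their expectations independently of $L$. We then let $N\to\infty$ and afterwards $L\to\infty$. In this way the first term of Eq. (10) contributes at most $\pi\alpha\kappa\bar k$.

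**Step 2: averaging one monomial.** Let $f=z_i^mz_j^n$, $v=m\nu_i+n\nu_j$ and $b=2\kappa(k_i+|n|k_j)$. Then $\dot f=\mathrm i(v+KF)f$ with $|F|\le2b/\kappa$. Define

$$u(t)=\int_0^tJ(s)e^{-(b+\mathrm iv)(t-s)}ds,\qquad U_b(v)=3b\|u\|.$$

We have $\frac d{dt}(uf)=Jf-buf+\mathrm iKFuf$ and $|u(T)|\le\kappa\sqrt{T/2b}$. Therefore

$$|\overline{Jf}|\le U_b(v)+o(1).$$

By Young's inequality, $U_b\le3\kappa$ and $U_b$ is $(3\kappa/b)$-Lipschitz. Plancherel's theorem in $v$ gives

$$\int U_b^2\,dv\le9\pi\kappa^2b.\tag{11}$$

If $n=\pm1$, we integrate first over $\nu_j$ and apply the Cauchy–Schwarz inequality. For any $W\ge0$ this yields

$$\mathbb E\big[W(\nu_i)U_b(v)\big]\le C\kappa\min(1,\sqrt b)\int Wg_i .\tag{12}$$

**Step 3: terms with $n=0$.** These occur only for links. The bound on $\mathbb E\Lambda_a$ shows that $S_{00}$ contributes at most $C\kappa$. By Eq. (11) and Cauchy–Schwarz, each pair $(i,j)$ in $S_{20}$ contributes at most $C\kappa\sqrt{b/a_i}\le C\kappa\alpha^{-1/2}$.

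**Step 4: terms with $n=\pm1$ and $k_j\le\kappa^{-1/2}$.** Apply Eq. (12) with $W=|\Lambda_{a_i}(w_i)|$.

If also $k_i\le\kappa^{-1/2}$, then $b\le4\sqrt\kappa$, and the pair contributes at most $C\kappa^{5/4}\ln(2+1/(\alpha\kappa))$.

Otherwise $b\le4y$ with $y=\kappa k_i$, and the pair contributes at most

$$C\kappa\min(1,\sqrt y)\ln\big(2+1/(\alpha y)\big)\le C\kappa\alpha^{-1/2}.$$

There are at most $NQ(\kappa^{-1/2})$ pairs of this second kind.

**Step 5: terms with $n=\pm1$ and $k_j>\kappa^{-1/2}$.** We show that each such hub $j$ contributes at most $C\kappa\alpha^{-1/2}k_j$.

First replace $a_i$ by $a_{ij}=\max(a_i,1/k_j)$. This changes a term only if $y=\alpha\kappa k_ik_j<1$. In that case $a_{ij}/a_i=1/y$ and $b\le4y/\alpha$. By Eq. (12), the cost per pair is at most

$$C\kappa\sqrt{y/\alpha}\,\ln(1/y)\le C\kappa\alpha^{-1/2}.$$

The factor $Jz_j^n$ is common to all neighbours of $j$. What remains is therefore at most $\kappa\|Y_j\|$, where

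$$Y_j=\sum_{i\sim j}\Lambda_{a_{ij}}(w_i)z_i^m .$$

The case $m=0$ occurs only for nodes. The summands are then independent, with bounded means and second moments at most $\pi k_j/2$. Hence $\mathbb E|Y_j|\le Ck_j$.

For $m\ne0$, split the neighbours into classes $D_s$, $s\ge0$, defined by $a\le a_{ij}<2a$ with $a=2^s/k_j$. In $D_s$ we have $\kappa k_i\le2a/\alpha$. For $i,i'\in D_s$ and $T\ge1/\kappa$, averaging the derivative of $(z_i/z_{i'})^m$ gives

$$\big|\overline{(z_i/z_{i'})^m}\big|\le M(\nu_i-\nu_{i'}),\qquad M(v)=\min\Big(1,\frac{12a}{\alpha|v|}\Big).$$

The squared norm of the part of $Y_j$ coming from $D_s$ is thus at most

$$\sum_{i,i'\in D_s}|\Lambda_{a_{ij}}(w_i)\Lambda_{a_{i'j}}(w_{i'})|\,M(\nu_i-\nu_{i'}).$$

Each diagonal term has expectation at most $C/a$. By Young's inequality with three factors in $L^{3/2}$, each other term has expectation at most $Ca^{-2/3}(a/\alpha)^{2/3}=C\alpha^{-2/3}$. The square root of the sum therefore has expectation at most

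$$C\alpha^{-1/3}|D_s|+Ck_j2^{-s/2}.$$

Summing over $s$ gives $C\alpha^{-1/3}k_j$, which proves the claim.

**Step 6: conclusion.** For nodes, Steps 1, 4 and 5 give

$$\ell_0\le C\kappa\Big[\alpha+\kappa^{1/4}\ln\Big(2+\frac1{\alpha\kappa}\Big)+\alpha^{-1/2}Q(\kappa^{-1/2})\Big].$$

By (U), the infimum of the bracket over $\alpha$ tends to zero with $\kappa$. It is also bounded on $(0,1]$. Hence $\ell_0\le\kappa\eta(\kappa)$ for a function $\eta$ as in the theorem. For links we add Step 3 and take $\alpha=1$, obtaining $\ell_1\le C\kappa$.

Both bounds extend trivially to $\kappa>1$, since $\ell_d\le1$. They apply to every $\kappa>\sigma r_1$ and every $\kappa>\sigma r_0$, respectively. This proves Eq. (3). ∎

### C. Proof of Proposition 2

Label the hub by $0$ and put $\kappa=\sigma R$. For each leaf and each signal, let $x_i^*$ solve $\dot x=\nu_i-\kappa\sin x$. Start it at the fixed point $\arcsin(\nu_i/\kappa)$ if $|\nu_i|\le\kappa$, and independently from the invariant density otherwise. Drifting oscillators have zero mean cosine, and the sines cancel under $\nu\to-\nu$. Hence $\mathbb Ee^{\mathrm ix_i^*(t)}=\Phi(\kappa)=R$.

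Fix $T$. By the law of large numbers and equicontinuity, there is $\zeta_N\to0$ in probability that bounds the deviation of both leaf averages from $R$ on $[0,T]$. We enlarge it so that it also bounds $(2\pi+|\omega_0|+|\hat\omega_0|)/N$.

Start the true system with $\theta_0=0$ and with the leaves at $x_i^*(0)$. Shift all leaf link phases by at most $\pi/(N-1)$ so that $\psi_0=0$ modulo $2\pi$. Let $\Delta(t)$ be $\zeta_N$ plus the largest value of $|x_i-x_i^*|$ over leaves, signals and times up to $t$. While $\Delta$ is small, $Z_d=R+O(\Delta)$ and

$$\dot\theta_0=(N-1)K_0[-R\sin\theta_0+O(\Delta)],\qquad\dot\psi_0=(N-1)K_1[-\sin\psi_0+O(\Delta)].$$

These vector fields point inward at distance $C\Delta$ from zero, and $\Delta$ is nondecreasing. So $|\theta_0|+|\psi_0|\le C\Delta$. The leaf equations then give $\Delta(t)\le2\zeta_N+C\int_0^t\Delta$, and hence $\Delta(T)\to0$ in probability. Letting $T_N\to\infty$ slowly and passing to a subsequence produces the steady state. ∎

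### D. Proof of Theorem 3

Write $x_i^f(t)=x_i(0)+\nu_it$, $y_i=x_i-x_i^f$ and $A_d(t)=\int_0^tK_d$. Then $|y_i|\le2k_iA_d$. Let $Z_d^f$ be the order parameters of the free motion $x^f$.

**(a)** We have $R_1\le|Z_1^f|+2\bar kA_1$. For nodes we use

$$e^{\mathrm iy_i(t)}=1+\mathrm i\int_0^tK_0\,e^{\mathrm iy_i}\sum_{j\sim i}\sin(\theta_j-\theta_i)\,ds .$$

Setting $y=0$ inside the integral changes each summand by at most

$$\min(2,2|y_i|+|y_j|)\le CA_0^\delta(k_i^\delta+k_j^\delta).$$

Therefore $R_0\le|Z_0^f|+A_0\sup|W|+CA_0^{1+\delta}$, where

$$W(t,s)=\frac1N\sum_i\sum_{j\sim i}e^{\mathrm i\theta_i^f(t)}\sin\big(\theta_j^f(s)-\theta_i^f(s)\big).$$

Condition on the frequencies. By rotation invariance, $W$ has mean zero. Changing $\theta_i(0)$ changes it by at most $4k_i/N$, and $\sum k_i^2\le CN^{2/(1+\delta)}$. Also, any $N-1$ of the $\psi_i(0)$ are independent and uniform, because the network is connected.

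Apply bounded differences on a polynomially fine grid of times. With high probability all frequencies are below $N^2$, which controls the values between grid points. With high probability we thus have, for all $s,t\le N$,

$$|Z_d^f|\le\epsilon_N=N^{-1/2}\ln N,\qquad|W|\le N^{-\delta/(1+\delta)}\ln N .$$

As long as $R_0\le2\epsilon_N$ and $\int\sigma\le N^\beta$, we get $R_1\le CN^\beta\epsilon_N$ and $A_0\le CN^{2\beta}\epsilon_N$. It follows that

$$R_0\le\epsilon_N\big[1+CN^{2\beta-\delta/(1+\delta)}\ln N+CN^{2\beta(1+\delta)}\epsilon_N^\delta\big].$$

The bracket tends to $1$. By continuity, $R_0$ never reaches $2\epsilon_N$.

**(b)** Consider the auxiliary system with deterministic couplings $K_0=\sigma|\mathbb EZ_1|$ and $K_1=\sigma|\mathbb EZ_0|$, which is well posed by Picard iteration. Changing one initial phase or frequency directly affects at most two variables. Gronwall's inequality for the summed circle distances of the others shows that $Z_d$ changes by at most $C_T/N$ on $[0,T]$. Hence $\mathbb E|Z_d-\mathbb EZ_d|\le C_TN^{-1/2}$. A second use of Gronwall's inequality shows that the auxiliary and true systems differ by $O(N^{-1/2})$ in expected mean distance. It suffices to bound $\mathbb EZ_d$ in the auxiliary system.

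For an integer vector $\mathbf n$,

$$\frac d{dt}e^{\mathrm i\mathbf n\cdot\mathbf y}=K(t)\sum_{\mathbf m}c_{\mathbf{nm}}\,e^{\mathrm i\mathbf m\cdot\mathbf x^f(t)}e^{\mathrm i(\mathbf n+\mathbf m)\cdot\mathbf y},$$

with $|\mathbf m|_1\le2$ and $\sum_{\mathbf m}|c_{\mathbf{nm}}|\le2k_{\max}|\mathbf n|_1$. Iterating this identity expands $e^{\mathrm ix_i(t)}$ in a Dyson series. At order $r$ the coefficients have total modulus at most $(4k_{\max})^rr!$, and the ordered time integral of the couplings is at most $A_d(T)^r/r!$. The series converges geometrically when $A_d(T)\le1/(8k_{\max})$.

The expectation of each term factorizes into a frequency part and an initial phase part. In the former, $\omega_i$ (or $\tilde\omega_e$ for a fixed link $e$ at $i$) has coefficient $\pm(t-t')$, where $t'$ depends only on the term and the integration times. So this part has modulus at most $e^{-(t-t')^2/2}$, whose integral over $t$ is $\sqrt{2\pi}$.

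For nodes, every $\mathbf m$ has zero sum. Every term therefore contains a nontrivial character of the initial phases, whose mean is at most $\epsilon$ in modulus. For links this holds at order zero. Consequently

$$\sup_{t\le T}|\mathbb EZ_0|+\int_0^T|\mathbb EZ_0|\le C\epsilon,\qquad\sup_{t\le T}|\mathbb EZ_1|+\int_0^T|\mathbb EZ_1|\le C\big(\epsilon+A_1(T)\big),$$

with $C$ independent of $N$ and $T$. Then $A_1\le C\sigma\epsilon$ and $A_0\le C\sigma(1+\sigma)\epsilon$. For small $\epsilon$, neither can reach $1/(8k_{\max})$, so the bounds hold for every $T$. ∎

### E. Proof of Theorem 5

Here $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the unnormalized norms on $[0,T]$, and $C$ depends only on $\bar k$.

Consider one population with $\nu\sim\mathcal N(0,s^2)$, $s\ge1$, moving by

$$\dot x=\nu+b(t)+\mathrm{Im}\big(H(t)e^{-\mathrm ix}\big),$$

with $b$ real. Let $z=\mathbb Ee^{\mathrm ix}$. We claim that

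$$\|z\|_2\le C\epsilon+\|H\|_2/s,\qquad\|z\|_\infty\le C(\epsilon+\|H\|_2).\tag{13}$$

We adapt the energy functional of Dietert [12]. The moments $u_n(t,\xi)=\mathbb Ee^{\mathrm inx+\mathrm i\xi\nu}$ decay rapidly in $n$ and $\xi$, since smoothness is preserved on finite time intervals. They obey

$$\partial_tu_n=n\partial_\xi u_n+\mathrm inbu_n+\tfrac n2(Hu_{n-1}-H^*u_{n+1}),\qquad u_0=e^{-s^2\xi^2/2}.$$

Put $I=\int_0^\infty u_0=\sqrt{\pi/2}/s$ and $\varpi(\xi)=2I/(I+\int_\xi^\infty u_0)$. Then $1\le\varpi\le2$, $\varpi(0)=1$ and $\varpi'=\varpi^2u_0/(2I)$. For

$$\mathcal E=\sum_{n\ge1}\frac1n\int_0^\infty\varpi|u_n|^2d\xi$$

the coupling terms telescope, and completing the square gives

$$\dot{\mathcal E}\le-|z|^2-\int_0^\infty\varpi'|u_1|^2+|H|\int_0^\infty\varpi u_0|u_1|\le-|z|^2+\tfrac12I^2|H|^2 .$$

By Plancherel's theorem $\mathcal E(0)\le C\epsilon^2$, and the first bound in Eq. (13) follows.

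For the second bound, let $\rho$ be the conditional phase density and $S=\mathbb E\ln(2\pi\rho)$. Then $S(0)\le\epsilon^2$ and $\dot S=\mathrm{Re}(Hz^*)$. Pinsker's inequality gives $|z|^2\le2S\le2\epsilon^2+2\|H\|_2\|z\|_2$, which proves the claim.

Now put $X=\|K_0\hat Z_0\|_2$ and $\bar\sigma=\max(1,\sigma)$. Apply Eq. (13) with $H=kK_0\hat Z_0$ for nodes and $H=kK_1$ for links, and average over $k$. This gives

$$\|R_0\|_2+\|R_0\|_\infty\le C(\epsilon+X),\qquad\|R_1\|_2+\|R_1\|_\infty\le C\bar\sigma(\epsilon+X).\tag{14}$$

In $\hat Z_0$, use $|z|\le1$ for degrees above $L$ and Eq. (13) for the others. With $V(L)=1+\sup_N\langle k^2\mathbf 1_{k\le L}\rangle$, we obtain

$$\begin{aligned}X&\le Q(L)\|K_0\|_2+C\|K_0\|_\infty\big(\epsilon+V(L)X\big)\\&\le C_1\bar\sigma^2(\epsilon+X)\big[Q(L)+\epsilon+V(L)X\big].\end{aligned}$$

By (U), we can choose $L$ with $C_1\bar\sigma^2Q(L)\le1/8$. Set $\epsilon_0=1/(16C_1\bar\sigma^2V(L))$. For $\epsilon\le\epsilon_0$, the inequality $X\le\epsilon$ then implies $X\le\epsilon/2$. Since $X$ is continuous in $T$ and starts at zero, $X\le\epsilon/2$ for all $T$.

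By Eq. (14), each $R_d$ is $O(\epsilon)$ and square integrable on $[0,\infty)$. It is also Lipschitz in time, so it tends to zero.

For the power law, $Q(L)=O(L^{2-\gamma})$ and $V(L)=O(L^{3-\gamma})$. We may take $L$ of order $\sigma^{2/(\gamma-2)}$. Then $\sigma^2V(L)=O(L)$, which gives the stated $\epsilon_0$. ∎
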